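\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\Haus}{\mathscr{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\bD}{\overline{D}}
\DeclareMathOperator{\dive}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
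\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Quantitative homogenisation of discrete optimal transport]{Quantitative homogenisation of discrete optimal transport on random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the dynamical transport metrics of Maas and Mielke on random graphs in any dimension. For graphs that are built locally from independent data and have mesh size $1/N$, we prove that these metrics converge to a Kantorovich metric over a deterministic norm at the rate $N^{-1/2}$, up to logarithms. The estimate holds with high probability and uniformly over all pairs of probability measures. Its exponent cannot be improved in dimension one. The result covers the random conductance model, supercritical percolation clusters, Poisson--Delaunay graphs and finite volume meshes generated by Poisson points. For the latter meshes and the logarithmic mean, the limit is $\sqrt{c^\star}\,\bW_2$, where $c^\star=1$ in dimension one and $0<c^\star<1$ in every higher dimension.
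\end{abstract}
\maketitle

\section{Introduction}

Maas \cite{Maa11} and Mielke \cite{Mie11} introduced a counterpart of the Benamou--Brenier formula \cite{BB00} on graphs. The resulting metrics turn reversible Markov chains into gradient flows of the entropy, and they underlie a notion of discrete Ricci curvature \cite{EM12}. On fine cubic grids they approximate the Kantorovich metric $\bW_2$ \cite{GM13}, but on general meshes this requires an isotropy condition \cite{GKM20}.

Gladbach, Kopfer, Maas and Portinale found the limit in the absence of isotropy for one-dimensional periodic meshes \cite{GKMP20}. It is $\sqrt{c^\star}\,\bW_2$, for an effective mobility $c^\star\le1$. They later treated periodic graphs in all dimensions \cite{GKMP23}, where the limit is a Kantorovich metric over a norm that need not be Euclidean. Gladbach and Kopfer \cite{GK24} proved the corresponding $\Gamma$-convergence result on stationary random graphs with uniformly bounded degrees, edge lengths and holes.

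Two questions remain for random graphs. The first is the speed of convergence, about which the ergodic theorem used in \cite{GK24} gives no information. The second concerns the standard random geometries, such as Poisson meshes and percolation clusters, which violate the uniform bounds. The Poisson case is also left open in the work \cite{GMP24} on static flow problems. In this paper we answer both questions.

\subsection*{Continuous optimal transport}
Let $\cP(\bT^d)$ be the set of probability measures on $\bT^d=\R^d/\Z^d$. A norm $\|\cdot\|$ on $\R^d$ induces the distance $\min_{k\in\Z^d}\|x-y+k\|$ on $\bT^d$. We write $\bW_{\|\cdot\|}$ for the quadratic Kantorovich metric over this distance, and $\bW_2$ when the norm is the Euclidean norm $|\cdot|$.

\subsection*{Discrete dynamical optimal transport}
An \emph{admissible mean} is a continuous, concave, $1$-homogeneous function $\theta:\R_+^2\to\R_+$ with $\theta(1,1)=1$. The main example is the logarithmic mean $\theta_{\log}(a,b)=\frac{a-b}{\log a-\log b}$.

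A \emph{weighted graph} is a finite connected graph $(X,E)$ with vertex weights $\pi(x)>0$, conductances $c(x,y)=c(y,x)>0$ on the edges, and admissible means satisfying $\theta_{xy}(a,b)=\theta_{yx}(b,a)$. For a density $\rho:X\to\R_+$ and an antisymmetric function $J$ on the edges, called a \emph{flow}, put
\[
\cA(\rho,J)=\sum_{e=\{x,y\}\in E}\frac{J(x,y)^2}{c(x,y)\,\theta_{xy}(\rho(x),\rho(y))},
\qquad \dive J(x)=\sum_{y\sim x}J(x,y),
\]
with the conventions $0/0=0$ and $a/0=\infty$ for $a>0$. The transport metric on $\cP(X)$ is given by
\[
\cW^2(m_0,m_1)=\inf\Big\{\int_0^1\cA(\rho_t,J_t)\dd t\ :\ \pi\,\partial_t\rho_t+\dive J_t=0,\ \ \pi\rho_0=m_0,\ \ \pi\rho_1=m_1\Big\}.
\]

\subsection*{The random setting}
We consider random graphs $G_N$ whose vertices lie in $\bT_N=\R^d/N\Z^d$. Our general result is Theorem \ref{thm:general}. Here we state it for four models, in which all edges carry the same symmetric admissible mean $\theta$.
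\begin{enumerate}[(A)]
\item \emph{Random conductances.} The graph is the nearest-neighbour lattice $\Z_N^d=(\Z/N\Z)^d$. The weights $\pi(x)$ and $c(e)$ form two independent i.i.d.\ families with values in a compact subset of $(0,\infty)$.
\item \emph{Percolation.} The graph is the largest cluster of bond percolation on $\Z^d_N$, with $d\ge2$, $p>p_c(\Z^d)$ and $\pi=c=1$.
\item \emph{Poisson--Delaunay graphs.} The vertices form a Poisson process of intensity one. Two vertices are adjacent if their Voronoi cells share a face, and $\pi=c=1$.
\item \emph{Poisson--Voronoi finite volumes.} The graph is that of (C). The weight $\pi(x)$ is the volume of the cell of $x$, and $c(x,y)=\Haus^{d-1}(F_{xy})/|x-y|$, where $F_{xy}$ is the common face. In this model we assume that $\theta\ge c_0\,\theta_{\log}$ for some $c_0>0$.
\end{enumerate}
Let $\cW_N$ be the transport metric of $G_N$. In model (D), $N^{-1}\cW_N$ is the finite volume transport metric of \cite{GKM20,GKMP20} for a Poisson mesh of intensity $N^d$ on $\bT^d$.

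\subsection*{The discrete-to-continuous limit}
Let $x(u)$ be the vertex nearest to $u\in\bT_N$, with ties broken by the lexicographic order of $x-u$. Let $P_N:\cP(\bT^d)\to\cP(X)$ be the push-forward under $u\mapsto x(Nu)$. Given a norm, we set
\[
\Err_N=\sup_{\mu_0,\mu_1\in\cP(\bT^d)}\Big|\frac1N\cW_N(P_N\mu_0,P_N\mu_1)-\bW_{\|\cdot\|}(\mu_0,\mu_1)\Big| .
\]
We put $\Err_N=\infty$ on the exceptional event that $G_N$ is not well defined.

\begin{theorem}[Main result]\label{thm:main}
In each of the models \textup{(A)--(D)} there are a deterministic norm $\|\cdot\|$ and an exponent $\gamma<\infty$ with the following property. For every $q>0$ there is $C<\infty$ such that, for all large $N$,
\[
\bP\Big[\Err_N>C\,\frac{(\log N)^{\gamma}}{\sqrt N}\Big]\le N^{-q}.
\]
In model \textup{(A)} one can take $\gamma=\frac12$. The same estimate holds for the Gromov--Hausdorff distance between $(\cP(X),N^{-1}\cW_N)$ and $(\cP(\bT^d),\bW_{\|\cdot\|})$. In particular, these spaces converge almost surely.
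\end{theorem}

For the Poisson models the limit has the same form as in \cite{GKMP20}.

\begin{theorem}[Effective mobility]\label{thm:mobility}
In models \textup{(C)} and \textup{(D)} we have $\bW_{\|\cdot\|}=\sqrt{c^\star}\,\bW_2$ for a constant $c^\star>0$. In model \textup{(D)}, $c^\star=1$ if $d=1$, and $c^\star<1$ if $d\ge2$ and $\theta$ is differentiable at $(1,1)$.
\end{theorem}

Thus the rotational symmetry of a Poisson mesh restores the Euclidean geometry, but for $d\geq 2$ it does so with the wrong constant.

\begin{remark}[Optimality]
For $d=1$ the error can be of order $N^{-1/2}$; see Proposition \ref{prop:sharp}. For $d\ge2$ our exponent is that of the theorems of Kesten \cite{Kes93} and Alexander \cite{Ale97} in first passage percolation. We do not claim that it is optimal there, and we have not optimised $\gamma$ in models (B)--(D).
\end{remark}

\begin{remark}[Other quantitative results]
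Garc\'ia Trillos \cite{GT20} studied random geometric graphs whose degrees tend to infinity, in which case the microstructure leaves no trace in the limit. Ishida and Lavenant \cite{IL23} obtained rates for a different discretisation on regular grids. Rates for Hamilton--Jacobi equations in continuous random media were proved in \cite{ACS14}. To our knowledge, no rate was known in any of the models (A)--(D). In (B)--(D), convergence itself is not covered by the results above.
\end{remark}

\subsection*{Heuristics}
One would like to view $\cW_N(\delta_x,\delta_y)$ as a passage time. However, mass placed at a vertex lowers the cost of all adjacent edges at once, so flows along different paths help each other, and the cost is not a minimum over paths. On the dual side, the minimum of two admissible potentials need not be admissible. Hence the comparison principle and dynamic programming are not available.

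Admissibility does survive, up to a factor $1+O(1/T)$, if the minimum is replaced by the smooth minimum $-T\log\sum_i e^{-f_i/T}$, familiar from optimisation \cite{Nes05}. This changes the potentials by $O(T\log N)$. Over a distance $N$ the total loss is $N/T+T\log N$, which is of order $\sqrt{N\log N}$ for the best $T$. Random fluctuations cause an error of the same order, so the loss is affordable.

We use the smooth minimum to reduce the problem to a distance between vertices, and to show that this distance is almost geodesic and almost local. Its fluctuations are controlled by Talagrand's inequality \cite{Tal95}, through a rerouting argument for optimal flows. Its mean is compared with a norm by adapting arguments of Alexander \cite{Ale97} and Tessera \cite{Tes18}. All estimates depend polynomially on the local geometry. This allows us to include degenerate graphs, and it also yields the non-degeneracy of the limit.

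\subsection*{Organisation of the paper}
Section \ref{sec:prel} introduces the distance between vertices and the general class of random graphs. Section \ref{sec:compare} contains the deterministic estimates. Fluctuations are treated in Section \ref{sec:conc}, and the effective norm is constructed in Section \ref{sec:norm}. We prove Theorem \ref{thm:main} in Section \ref{sec:GH}. Theorem \ref{thm:mobility} and the optimality statement are proved in Section \ref{sec:mobility}.

\section{Preliminaries}\label{sec:prel}

\subsection{Means and actions}
Fix a weighted graph with $n=\#X\ge3$ vertices. Sums over $e$ run over unoriented edges. We write
\[
\nabla f(x,y)=f(y)-f(x),\qquad \theta_e(\rho)=\theta_{xy}(\rho(x),\rho(y)),\qquad \sM(\rho)=\sum_x\pi(x)\rho(x).
\]
Note that $\sum_eJ\nabla f=-\sum_xf\dive J$. Admissible means are non-decreasing in each variable and lie between the minimum and the maximum of their arguments. By homogeneity,
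\begin{equation}\label{eq:weight}
\min\{w(x),w(y)\}\,\theta_e(\rho)\le\theta_e(w\rho)\qquad\text{for } w:X\to\R_+,\ e=\{x,y\}.
\end{equation}
The action $\cA$ is jointly convex, lower semicontinuous and $1$-homogeneous, so $\cW^2$ is jointly convex. By reparametrisation, $\cW(m_0,m_1)\le\int\cA(\rho_t,J_t)^{1/2}\dd t$ for every solution of the continuity equation that joins $m_0$ to $m_1$, on any time interval.

\subsection{A static distance}
For $f:X\to\R$ define
\[
\Gamma(f,\rho)=\sum_ec(e)\,\theta_e(\rho)\,|\nabla f(e)|^2,\qquad [f]=\sup_{\sM(\rho)=1}\Gamma(f,\rho)^{1/2},
\]
and put
\[
\sd(x,y)=\sup\{f(y)-f(x):[f]\le1\},\qquad \Phi(J)=\min_{\rho\ge0}\tfrac12\big(\sM(\rho)+\cA(\rho,J)\big).
\]
Then $\sd$ is a metric on $X$ and $\Phi$ is a norm on flows. For the arithmetic mean, $\sd$ is an intrinsic metric of the kind considered by Davies \cite{Dav93}.

\begin{lemma}[Optimal flows]\label{lem:flow}
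We have $\sum_eJ\nabla f\le[f]\,\Phi(J)$ and
\[
\sd(x,y)=\min\{\Phi(J):\dive J=\delta_x-\delta_y\}.
\]
Let $f$ and $(\rho,J)$ be optimal for $\sd(x,y)$. Then the following hold.
\begin{enumerate}[(i)]
\item $J=c\,\theta(\rho)\nabla f$. Moreover, $J$ is a convex combination of unit flows along self-avoiding paths from $x$ to $y$ which follow the direction of $J$. In particular $|J|\le1$.
\item There are $\alpha_{uv}\ge0$ with $\alpha_{uv}+\alpha_{vu}=1$ such that, for all $u\in X$,
\[
\pi(u)\rho(u)=\sum_{v\sim u}\alpha_{uv}J(u,v)\nabla f(u,v).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\sup_J\{\sum_eJ\nabla f-\frac12\cA(\rho,J)\}=\frac12\Gamma(f,\rho)$. Hence $\sum_eJ\nabla f\le\Phi(J)$ holds for all $J$ if and only if $[f]\le1$. The formula for $\sd$ is then the duality formula for a quotient norm.

For optimisers, equality holds throughout in
\[
\sd(x,y)=\sum_eJ\nabla f\le\tfrac12\Gamma(f,\rho)+\tfrac12\cA(\rho,J)\le\tfrac12\sM(\rho)+\tfrac12\cA(\rho,J)=\sd(x,y).
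\]
The first equality gives $J=c\,\theta(\rho)\nabla f$. Thus $f$ increases strictly along $J$, so $J$ has no directed cycles, and (i) follows by flow decomposition.

The second equality shows that the concave function $w\mapsto\Gamma(f,w\rho)-\sM(w\rho)$ on $(0,\infty)^X$ is maximal at $w=1$. By the sum rule, the functions $w\mapsto\theta_{\{u,v\}}(w\rho)$ have supergradients $(a_{uv},a_{vu})$ at $w=1$ such that
\[
\pi(u)\rho(u)=\sum_{v\sim u} a_{uv}\,c(u,v)|\nabla f(u,v)|^2.
\]
Monotonicity gives $a_{uv}\ge0$, and homogeneity gives $a_{uv}+a_{vu}=\theta_e(\rho)$. Take $\alpha_{uv}=a_{uv}/\theta_e(\rho)$, or $\alpha_{uv}=\frac12$ if $\theta_e(\rho)=0$.
\end{proof}

The \emph{slowness} $\tau(e)>0$ of an edge is defined by
\[
\tau(e)^2=\min_{x\in e}\frac{\pi(x)}{\sum_{y\sim x}c(x,y)}.
\]

\begin{lemma}[A priori bounds]\label{lem:apriori}
For every flow, $\sum_e\tau(e)|J(e)|\le\Phi(J)$. For adjacent vertices,
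\begin{equation}\label{eq:edge1}
\sd(x,y)^2\le\frac{\pi(x)+\pi(y)}{c(x,y)}.
\end{equation}
If $\theta_{xy}\ge c_0\theta_{\log}$, then also
\begin{equation}\label{eq:edge2}
\sd(x,y)^2\le\frac{2\pi(x)}{c_0\,c(x,y)}\Big(1+\Big|\log\frac{\pi(x)}{\pi(y)}\Big|\Big).
\end{equation}
\end{lemma}

\begin{proof}
Since $\theta_e(\rho)\le\rho(x)+\rho(y)$, we have $\sum_ec\,\theta_e(\rho)\tau^2\le\sM(\rho)$. Young's inequality gives the first claim. For the others, test $\Gamma(f,\rho)\le\sM(\rho)$ with $\rho=\one_{\{x,y\}}$ and with $\rho=\pi^{-1}\one_{\{x,y\}}$. In the latter case, use $\theta_{\log}(a,b)\ge\max\{a,b\}/(1+|\log(a/b)|)$.
\end{proof}

\subsection{Local random graphs}
Let $\xi=(\xi_z)_{z\in\Z_N^d}$ be i.i.d.\ random elements whose common law does not depend on $N$. Let $G_N=G_N(\xi)$ be a weighted graph with vertices in $\bT_N$, depending measurably on $\xi$. Fix $L\ge1$ and $\beta\ge0$, and put $\ell=\ell_N=L(\log N)^\beta$. Throughout the paper,
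\[
A\lesssim B\quad\text{means}\quad A\le C\ell^{C}B,
\]
where $C$ depends only on the model. If $\beta=0$, this is an inequality up to a constant. We always assume that $N$ is large.

\begin{definition}\label{def:local}
The graphs $G_N$ form a \emph{local model} if there are events $\Omega_N$ with $\bP[\Omega_N]\ge\frac9{10}$ on which the following hold.
\begin{enumerate}[\upshape(M1)]
\item \emph{Stationarity.} The event $\Omega_N$ is invariant under lattice shifts, and $\xi\mapsto G_N(\xi)$ commutes with them.
\item \emph{Density.} Each point of $\bT_N$ is within distance $\ell$ of a vertex. Edges have length at most $\ell$. Each unit cube contains $\lesssim1$ vertices.
\item \emph{Speed.} We have $\sd(x,y)\lesssim1+|x-y|$ for all vertices. Each self-avoiding path $e_1,\dots,e_k$ satisfies $k\lesssim1+\sum_i\tau(e_i)$.
\item \emph{Locality.} Let $N\le N'\le2N$, $\xi\in\Omega_N$ and $\xi'\in\Omega_{N'}$, and extend the fields and graphs periodically to $\R^d$. Suppose that $\xi_z=\xi'_z$ whenever $|z-u|\le\ell_N$. Then $u$ is a vertex of both graphs or of neither. If it is a vertex, it has the same weight in both graphs, and the same incident edges with the same conductances and means.
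\end{enumerate}
\end{definition}

The means may be random and asymmetric. For instance, the periodic meshes of \cite{GKMP20} and random concatenations of finitely many such meshes are local models with $\beta=0$.

\begin{theorem}[General rate of convergence]\label{thm:general}
For every local model there are a deterministic norm and a constant $C$ such that, for all large $N$ and all $t\ge1$,
\[
\bP\bigg[\Err_N>C\ell^C\sqrt{\frac{t+\log N}{N}}\,\bigg]\le e^{-t}+\bP[\Omega_N^c].
\]
\end{theorem}

We record a consequence of Lemmas \ref{lem:flow} and \ref{lem:apriori}. Apply (M3) to each path in the decomposition of an optimal flow $J$ from $x$ to $y$. On $\Omega_N$ this gives
\begin{equation}\label{eq:length}
|x-y|\lesssim\sum_e|J(e)|\lesssim1+\sd(x,y)\lesssim1+|x-y|.
\end{equation}

\section{Comparison with the static distance}\label{sec:compare}

This section is deterministic. We write
\[
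\kappa=\max_{x\sim y}\sd(x,y),\qquad \Delta=\max_{x,y}\sd(x,y),\qquad \omega(r)=\sqrt{\kappa r\log n}+\kappa\log n.
\]
The parameter $T$ will always satisfy $T\ge\kappa$. The choice $T=T(r):=\omega(r)/\log n$ gives
\begin{equation}\label{eq:T}
T\log n=\omega(r),\qquad \kappa r/T\le\omega(r).
\end{equation}

\subsection{Smooth minima}

\begin{lemma}\label{lem:soft}
Let $f_1,\dots,f_k$ satisfy $[f_i]\le a$, and $|\nabla f_i|\le\kappa$ on all edges. Then $F=-T\log\sum_ie^{-f_i/T}$ satisfies
\[
\min_if_i-T\log k\le F\le\min_if_i,\qquad|\nabla F|\le\kappa,\qquad[F]\le e^{\kappa/T}a.
\]
\end{lemma}

\begin{proof}
The first two claims are immediate. The weights $w_i=e^{(F-f_i)/T}$ sum to one and satisfy $|\nabla\log w_i|\le2\kappa/T$. Orient an edge $(x,y)$ so that $\nabla F\ge0$. By Jensen's inequality,
\[
0\le\nabla F=-T\log\sum_iw_i(x)e^{-\nabla f_i/T}\le\sum_iw_i(x)\nabla f_i .
\]
Hence $|\nabla F|^2\le e^{2\kappa/T}\sum_i\min\{w_i(x),w_i(y)\}|\nabla f_i|^2$. By \eqref{eq:weight},
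\[
\Gamma(F,\rho)\le e^{2\kappa/T}\sum_i\Gamma(f_i,w_i\rho)\le e^{2\kappa/T}a^2\,\sM(\rho).\qedhere
\]
\end{proof}

For $z,y\in X$, choose $f_{zy}$ with $[f_{zy}]\le1$, $f_{zy}(z)=0$ and $f_{zy}(y)=\sd(z,y)$. Then $\max_yf_{zy}=\sd(z,\cdot)$. Lemma \ref{lem:soft}, applied to the functions $-f_{zy}$, shows that $g_z=T\log\sum_ye^{f_{zy}/T}$ satisfies
\begin{equation}\label{eq:g}
\sd(z,\cdot)\le g_z\le\sd(z,\cdot)+T\log n,\qquad|\nabla g_z|\le\kappa,\qquad[g_z]\le e^{\kappa/T}.
\end{equation}

\begin{corollary}[Intermediate points and locality]\label{cor:geo}
Let $x,y\in X$ and $r=\sd(x,y)$.
\begin{enumerate}[(i)]
\item If $s,t\ge0$ and $s+t=r$, there is a vertex $u$ with $\sd(x,u)\le s+4\omega(r)$ and $\sd(u,y)\le t+4\omega(r)$.
\item Let $U=\{u:\sd(x,u)\le r\}$. Suppose that a second weighted graph contains $U$, and that the edges incident to $U$, their conductances and means, and the weights of their endpoints are the same in both graphs. Then its static distance satisfies $\sd'(x,y)\ge r-2\omega(r)$.
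\end{enumerate}
\end{corollary}

\begin{proof}
Take $T=T(r)$.

(i) Put $s'=s+3\omega(r)$ and $t'=t+3\omega(r)$. As $\kappa\le\omega(r)$, it suffices to show that
\[
A=\{\sd(x,\cdot)\le s'+\kappa\}\quad\text{and}\quad B=\{\sd(y,\cdot)\le t'+\kappa\}
\]
intersect. Suppose they do not, and let $h=\min\{g_x,s'\}+(t'-g_y)_+$. The first term varies only on edges inside $A$, and the second only on edges inside $B$. Hence
\[
\Gamma(h,\rho)\le\Gamma(g_x,\one_A\rho)+\Gamma(g_y,\one_B\rho)\le e^{2\kappa/T}\sM(\rho).
\]
It follows that $h(y)-h(x)\le e^{\kappa/T}r\le r+2\omega(r)$. On the other hand, $y\notin A$ and $x\notin B$, so \eqref{eq:g} gives $h(y)-h(x)\ge s'+t'-2T\log n=r+4\omega(r)$. This is a contradiction.

(ii) The function $h=\min\{g_x,r\}$ equals $r$ outside $U$. Extended by $r$ to the second graph, it satisfies $[h]\le e^{\kappa/T}$ there as well. Since $h(y)-h(x)\ge r-T\log n$, the claim follows from \eqref{eq:T}.
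\end{proof}

\subsection{Lower bound}
Let $W_\sd$ be the quadratic Kantorovich metric over $(X,\sd)$. We bound $\cW$ from below by constructing subsolutions to the discrete Hamilton--Jacobi inequality that is dual to $\cW$; cf.\ \cite{EMW19,GLM19}.

\begin{proposition}\label{prop:lower}
For all $m_0,m_1\in\cP(X)$ and $T\ge\kappa$,
\[
W_\sd(m_0,m_1)\le e^{4\kappa/T}\,\cW(m_0,m_1)+6T\log n.
\]
\end{proposition}

\begin{proof}
Fix $\varphi:X\to\R$ with $\min\varphi=0$. We smooth the sublevel sets in the Hopf--Lax formula. For $t,v>0$ and $p\in\R^X$, set
\[
r_z=\sqrt{2t\,(v-\varphi(z))_+},\qquad H_z=\one_{\{v>\varphi(z)\}}e^{(r_z-p_z)/T},\qquad S=\sum_zH_z,
\]
and define the $C^1$ function
\[
\Psi_t(p)=\int_0^\infty\frac{\mathrm{d} v}{1+S}.
\]

\emph{Step 1: the differential inequality.} Put $M_z=H_z/(T(1+S)^2)$. Then
\[
b_z:=\partial_{p_z}\Psi_t=\int M_z\dd v,\qquad-\partial_t\Psi_t=\sum_z\int M_z\,\partial_tr_z\dd v,\qquad\sum_z\int M_z\,\partial_vr_z\dd v\le1.
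\]
The last inequality holds because $v\mapsto(1+S)^{-1}$ is non-increasing with values in $[0,1]$. We have $\partial_tr_z\,\partial_vr_z=\frac12$ wherever $M_z>0$. Therefore the Cauchy--Schwarz inequality shows that $B=\sum_zb_z$ satisfies
\begin{equation}\label{eq:HJ}
B^2\le-2\,\partial_t\Psi_t .
\end{equation}
Moreover, if each coordinate of $p$ changes by at most $\kappa$, then each $b_z$ changes by a factor of at most $e^{3\kappa/T}$.

Define $\psi_t(x)=\Psi_t\big((g_z(x))_z\big)$, and regard $b_z$ and $B$ as functions on $X$ in the same way. On an edge $(x,y)$ we have $\nabla\psi_t=\sum_z\bar b_z\nabla g_z$, where $\bar b_z$ is the average of $b_z$ over the corresponding segment in $\R^X$. Consequently,
\[
|\nabla\psi_t|^2\le\Big(\sum_z\bar b_z\Big)\sum_z\bar b_z|\nabla g_z|^2\le e^{6\kappa/T}\sum_z\min\{(Bb_z)(x),(Bb_z)(y)\}\,|\nabla g_z|^2.
\]
By \eqref{eq:weight}, \eqref{eq:g} and \eqref{eq:HJ},
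\[
\Gamma(\psi_t,\rho)\le e^{8\kappa/T}\sM(B^2\rho)\le-2e^{8\kappa/T}\sum_x\pi\rho\,\partial_t\psi_t .
\]
Along a solution of the continuity equation, Young's inequality now gives
\[
\frac{\mathrm d}{\mathrm dt}\sum_x\pi\rho_t\psi_t=\sum_x\pi\rho_t\,\partial_t\psi_t+\sum_eJ_t\nabla\psi_t\le\tfrac12e^{8\kappa/T}\cA(\rho_t,J_t).
\]
Hence, for any $t_0>0$ and $t_1=t_0+1$,
\begin{equation}\label{eq:dual}
\sum_x\psi_{t_1}m_1-\sum_x\psi_{t_0}m_0\le\tfrac12e^{8\kappa/T}\cW^2(m_0,m_1).
\end{equation}

\emph{Step 2: the endpoints.} Let $a=T\log n\ge T$. Keeping only the term $z=x$ in $S$ and using $g_x(x)\le a$, we obtain
\[
\psi_{t_0}(x)\le\varphi(x)+\frac1{t_0}\int_0^\infty\frac{r\dd r}{1+e^{(r-a)/T}}\le\varphi(x)+\frac{5a^2}{2t_0}.
\]
Next, let
\[
Q(x)=\min_z\Big\{\varphi(z)+\frac{(\sd(z,x)-3a)_+^2}{2t_1}\Big\}.
\]
If $t=t_1$ and $\varphi(z)<v<Q(x)$, then $r_z<\sd(z,x)-3a\le g_z(x)-3a$. Thus $S\le ne^{-3a/T}=n^{-2}$ for $v<Q(x)$. Since $Q\le\Delta^2/(2t_1)$ and $\Delta\le n\kappa\le na$, we find
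\[
\psi_{t_1}\ge(1-n^{-2})Q\ge Q-\frac{a^2}{2t_0}.
\]

Insert both bounds in \eqref{eq:dual} and take the supremum over $\varphi$. Kantorovich duality for the cost $(\sd-3a)_+^2$ and Minkowski's inequality give
\[
(W_\sd-3a)_+^2\le(1+t_0)\Big(e^{8\kappa/T}\cW^2+\frac{6a^2}{t_0}\Big).
\]
The infimum of the right-hand side over $t_0$ is $(e^{4\kappa/T}\cW+\sqrt6\,a)^2$, which proves the claim.
\end{proof}

\subsection{Upper bound}

\begin{proposition}\label{prop:upper}
For all $m_0,m_1\in\cP(X)$ and $T\ge\kappa$,
\[
\cW(m_0,m_1)\le e^{3\kappa/(2T)}\big(W_\sd(m_0,m_1)+4T\big).
\]
\end{proposition}

\begin{proof}
By the convexity of $\cW^2$ and Minkowski's inequality, it suffices to consider $m_0=\delta_x$ and $m_1=\delta_y$. Let $f,\rho,J,\alpha$ be as in Lemma \ref{lem:flow}, with $f(x)=0$ and $f(y)=r=\sd(x,y)$. We send a pulse along $J$ which passes the vertex $u$ at about time $f(u)$.

Let $k(t)=\frac1{2T}e^{-|t|/T}$ and $K(t)=\int_{-\infty}^tk$. The number $s_{uv}=f(u)+\alpha_{uv}\nabla f(u,v)$ is symmetric in $u$ and $v$. For $t\in\R$, define $J_t(u,v)=k(t-s_{uv})J(u,v)$ and
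\[
\pi(u)\rho_t(u)=\sum_{v\sim u}J(u,v)\int_{f(u)}^{s_{uv}}k(t-s)\dd s+\delta_x(u)(1-K(t))+\delta_y(u)K(t-r).
\]
Each term is non-negative, since $J$ and $\nabla f$ have the same sign. The time derivative of the sum over $v$ is $k(t-f(u))\dive J(u)-\dive J_t(u)$. As $\dive J=\delta_x-\delta_y$, the continuity equation holds. The curve runs from $\delta_x$ at $t=-\infty$ to $\delta_y$ at $t=\infty$.

We have $|\nabla f|\le\kappa$, and $\log k$ is $\frac1T$-Lipschitz. Hence Lemma \ref{lem:flow}(ii) gives $\rho_t(u)\ge e^{-2\kappa/T}k(t-s_e)\rho(u)$ for each edge $e$ incident to $u$. Using $J=c\,\theta(\rho)\nabla f$, we obtain
\begin{align*}
\cA(\rho_t,J_t)&\le e^{2\kappa/T}\sum_ek(t-s_e)J(e)\nabla f(e)\\
&\le e^{3\kappa/T}\sum_{e=\{u,v\}}J(u,v)\int_{f(u)}^{f(v)}k(t-s)\dd s=e^{3\kappa/T}\int_0^rk(t-s)\dd s .
\end{align*}
The last step is a summation by parts. The final integral is at most $e^{-\operatorname{dist}(t,[0,r])/T}$. Therefore $\int_\R\cA(\rho_t,J_t)^{1/2}\dd t\le e^{3\kappa/(2T)}(r+4T)$.
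\end{proof}

Taking $T=T(\Delta)$ in both propositions, we conclude that
\begin{equation}\label{eq:compare}
\sup_{m_0,m_1}|\cW(m_0,m_1)-W_\sd(m_0,m_1)|\le C\,\omega(\Delta)
\end{equation}
with a universal constant $C$.

\section{Concentration of the static distance}\label{sec:conc}

From now on we consider a local model. On $\Omega_N$ we have
\begin{equation}\label{eq:sizes}
\kappa\lesssim1,\qquad\Delta\lesssim N,\qquad\log n\lesssim\log N.
\end{equation}
For $z,z'\in\Z_N^d$ put
\[
D(z,z')=\sd(x(z),x(z')),\qquad\bD_N(z)=\bE[D(0,z)\mid\Omega_N].
\]
By (M1), the function $\bD_N$ is even and subadditive, and $\bD_N(z'-z)$ is the conditional mean of $D(z,z')$.

We use Talagrand's convex distance inequality \cite[Theorem 4.1.1]{Tal95}. For an event $A$ in a product probability space, let
\[
d_T(\xi,A)=\sup_{\alpha\ge0,\ \sum\alpha_i^2\le1}\ \inf_{\xi'\in A}\sum_i\alpha_i\one_{\{\xi_i\ne\xi_i'\}}.
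\]
Then $\bP[A]\,\bP[d_T(\cdot,A)\ge s]\le e^{-s^2/4}$ for all $s\ge0$.

\begin{proposition}\label{prop:conc}
For $t\ge1$ there is an event $\Omega_{N,t}\subseteq\Omega_N$ with $\bP[\Omega_N\setminus\Omega_{N,t}]\le e^{-t}$ on which, for all $z,z'\in\Z_N^d$,
\[
|D(z,z')-\bD_N(z'-z)|\lesssim\sqrt{(1+|z-z'|)(t+\log N)}.
\]
\end{proposition}

\begin{proof}
Fix $z,z'$ and write $D=D(z,z')$. Let $\xi,\xi'\in\Omega_N$. Objects associated with $G_N(\xi')$ carry a prime. Let $(\rho,J)$ be optimal for the vertices $x=x(z)$ and $y=x(z')$ of $G_N(\xi)$.

Call a vertex of $G_N(\xi)$ \emph{stable} if $\xi$ and $\xi'$ agree within distance $\ell$ of it. Call an edge stable if both of its endpoints are stable. By (M4), the restriction $J_0$ of $J$ to stable edges is a flow on $G_N(\xi')$. Restricting $\rho$ to the stable vertices shows that $\Phi'(J_0)\le\Phi(J)$.

For a vertex $u$ of $G_N(\xi)$, let $p(u)$ be the nearest vertex of $G_N(\xi')$. Thus $p(u)=u$ if $u$ is stable. For each unstable edge $\{u,v\}$, add to $J_0$ an optimal unit flow from $p(u)$ to $p(v)$, multiplied by $J(u,v)$. The resulting flow has divergence $\delta_{p(x)}-\delta_{p(y)}$. By (M2) and (M3), each of the added unit flows has $\Phi'$-norm $\lesssim1$. Likewise, $p(x)$ and $p(y)$ are within $\sd'$-distance $\lesssim1$ of the vertices of $G_N(\xi')$ nearest to $z$ and $z'$. Since $\Phi'$ is a norm, there is a deterministic $\Lambda\lesssim1$ such that
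\[
D(\xi')\le D(\xi)+\Lambda+\sum_i\alpha_i(\xi)\one_{\{\xi_i\ne\xi'_i\}},\qquad\alpha_i(\xi)=\Lambda\sum_{e\in E_i}|J(e)|.
\]
Here $E_i$ is the set of edges with an endpoint within distance $\ell$ of $i$.

We have $\#E_i\lesssim1$ and $|J|\le1$, so $\alpha_i\lesssim1$. Each edge belongs to $\lesssim1$ of the sets $E_i$. By \eqref{eq:length},
\[
\sum_i\alpha_i^2\lesssim\sum_i\alpha_i\lesssim\sum_e|J(e)|\lesssim1+|z-z'|.
\]
Choose a deterministic $\sigma\ge\Lambda$ with $\sum_i\alpha_i^2\le\sigma^2\lesssim1+|z-z'|$. For $h\in\R$ and $s\ge0$, let $A=\Omega_N\cap\{D\ge h+\sigma(1+s)\}$. Every $\xi\in\Omega_N\cap\{D\le h\}$ satisfies $d_T(\xi,A)\ge s$. Therefore
\[
\bP[\Omega_N,\ D\le h]\ \bP[\Omega_N,\ D\ge h+\sigma(1+s)]\le e^{-s^2/4}.
\]
Take either $h$ or $h+\sigma(1+s)$ to be a median of $D$ given $\Omega_N$. This shows that, given $\Omega_N$, the variable $D$ has Gaussian tails on the scale $\sigma$ around its median, and hence around its mean. A union bound over the $N^{2d}$ pairs completes the proof.
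\end{proof}

\begin{corollary}\label{cor:split}
There are $1\le b\lesssim1$ and $1\le a\lesssim\sqrt{\log N}$ such that, for every $z\in\Z_N^d$,
\begin{equation}\label{eq:b}
\bD_N(z)\le b|z|,\qquad|z|\le b\,(1+\bD_N(z)).
\end{equation}
Moreover, if $s,t\ge0$ and $s+t=r:=\bD_N(z)$, then $z=z_1+z_2$ with
\begin{equation}\label{eq:split}
\bD_N(z_1)\le s+a\sqrt r+a^2,\qquad\bD_N(z_2)\le t+a\sqrt r+a^2.
\end{equation}
\end{corollary}

\begin{proof}
The bounds \eqref{eq:b} follow from \eqref{eq:length}. For \eqref{eq:split}, fix one configuration in $\Omega_{N,3}$. Call a quantity small if it is $\lesssim\sqrt{r\log N}+\log N$. The difference $|D(0,z)-r|$ is small. By Corollary \ref{cor:geo}(i) and \eqref{eq:sizes}, there is a vertex $u$ for which $(\sd(x(0),u)-s)_+$ and $(\sd(u,x(z))-t)_+$ are small.

Let $z_1$ be a lattice point nearest to $u$, and let $z_2=z-z_1$. By (M3), $(D(0,z_1)-s)_+$ and $(D(z_1,z)-t)_+$ are small too. By \eqref{eq:length}, $|z_1|+|z_2|\lesssim r+\log N$. Hence Proposition \ref{prop:conc} allows us to replace $D$ by $\bD_N$ at the cost of a small error.
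\end{proof}

\section{Construction of the effective norm}\label{sec:norm}

The next lemma is a version of results of Alexander \cite{Ale97} and Tessera \cite{Tes18}. We give a proof because we need the dependence on the constants.

\begin{lemma}\label{lem:norm}
Let $a,b\ge1$. Let $\nu:\Z^d\to\R_+$ be even and subadditive, with $\nu(z)\le b|z|$ and $|z|\le b(1+\nu(z))$. Suppose that every $z$ can be written as $z_1+z_2$ with
\[
\nu(z_i)\le\tfrac12\nu(z)+a\sqrt{\nu(z)}+a^2,\qquad i=1,2.
\]
Then $\|z\|_\nu=\lim_k\nu(kz)/k$ extends to a norm on $\R^d$ with $b^{-1}|v|\le\|v\|_\nu\le b|v|$, and
\[
\|z\|_\nu\le\nu(z)\le\|z\|_\nu+C_d\big(a\sqrt{\|z\|_\nu}+a^2b^2\big).
\]
\end{lemma}

\begin{proof}
Only the last inequality is not immediate from subadditivity. The hypothesis implies $\sqrt{\nu(z_i)}\le\sqrt{\nu(z)/2}+a$. By iteration, every $w$ is a sum of $2^j$ elements $w_i$ with
\begin{equation}\label{eq:halve}
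\sqrt{\nu(w_i)}\le\sqrt{2^{-j}\nu(w)}+4a.
\end{equation}

Fix a power of two $k\in[16d,32d)$. Let $z\in\Z^d$, $s=\|z\|_\nu$ and $R=(\sqrt{s/k}+5a)^2$. Applying \eqref{eq:halve} to $w=2^jz/k$ with $j$ large, we see that $z/k$ lies in the convex hull of $\{\nu\le R\}$. By Carath\'eodory's theorem,
\[
z=\sum_{i=0}^d\lambda_iz_i,\qquad\lambda_i\ge0,\qquad\sum_i\lambda_i=k,\qquad\nu(z_i)\le R.
\]
Put $z'=z-\sum_i\lfloor\lambda_i\rfloor z_i\in\Z^d$ and $h=k-\sum_i\lfloor\lambda_i\rfloor\le d$. Then $\|z'\|_\nu\le hR$ and $\nu(z)\le(k-h)R+\nu(z')$.

Let $\varepsilon(r)$ be the maximum of $\nu-\|\cdot\|_\nu$ over lattice points of norm at most $r$. We have shown that $\nu(z)-s\le kR-s+\varepsilon(dR)$. If $s\ge s_0:=400da^2$, then $dR\le s/4$ and $kR-s\le C_da\sqrt s$. Thus
\[
\varepsilon(r)\le\max\{\varepsilon(s_0),\ C_da\sqrt r+\varepsilon(r/4)\}.
\]
Since $\varepsilon(s_0)\le b^2s_0$, the claim follows by iteration.
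\end{proof}

For a norm $\|\cdot\|$ and $v\in\bT_N$, write $\|v\|^{\rm per}=\min_{k\in\Z^d}\|v+Nk\|$.

\begin{proposition}[The norm at scale $N$]\label{prop:scale}
There is a norm $\|\cdot\|_N$ with $|v|\lesssim\|v\|_N\lesssim|v|$ such that
\[
\big|\bD_N(z)-\|z\|_N^{\rm per}\big|\lesssim\sqrt{N\log N}\qquad\text{for all }z\in\Z_N^d.
\]
\end{proposition}

\begin{proof}
We lift $\bD=\bD_N$ to $\Z^d$. With $a,b$ from Corollary \ref{cor:split}, put $r_0=N/(20b)$ and
\[
\cS=\{z\in\Z^d:|z|\le N/4,\ \bD(z)\le r_0\}.
\]
By \eqref{eq:b}, the elements of $\cS$ satisfy $|z|\le N/10$, and every class in $\Z_N^d$ with $\bD\le r_0$ has a representative in $\cS$. The unit vectors belong to $\cS$. Define
\[
\nu(z)=\inf\Big\{\sum_i\bD(z_i):z_i\in\cS,\ \sum_iz_i=z\Big\},\qquad z\in\Z^d.
\]
This function is even and subadditive, and $\bD(z)\le\nu(z)\le b\sqrt d\,|z|$.

Two consecutive steps whose total cost is at most $r_0$ can be merged into one step in $\cS$ without increasing the cost. So we may assume that a decomposition of cost $r$ has at most $1+2r$ steps. It follows that the infimum is attained and that $|z|\le3b(1+\nu(z))$.

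Next we check that, for $z\in\cS$, the splitting \eqref{eq:split} can be realised with $z_1,z_2\in\cS$ and $z=z_1+z_2$ in $\Z^d$. If both classes in \eqref{eq:split} have $\bD\le r_0$, take their representatives in $\cS$. These add up to $z$, because all three vectors have length at most $N/10$. If instead $\bD(z_1)>r_0\ge\bD(z)$, say, then the splitting $z+0$ satisfies \eqref{eq:split} too.

For a general $z$, take an optimal decomposition and split the step during which half of the cost is reached. This verifies the hypothesis of Lemma \ref{lem:norm}, with $b$ replaced by $3b\sqrt d$. Let $\|\cdot\|_N=\|\cdot\|_\nu$.

Given $z\in\Z_N^d$, choose a representative $\tilde z$ of minimal norm. Then $\|\tilde z\|_N\lesssim N$, so Lemma \ref{lem:norm} yields
\[
\bD(z)-\|z\|_N^{\rm per}\le\nu(\tilde z)-\|\tilde z\|_N\lesssim\sqrt{N\log N}.
\]
Conversely, \eqref{eq:halve} also holds for $\bD$ on $\Z_N^d$, by \eqref{eq:split}. For a suitable $j$ with $2^j\lesssim1$, it writes $z$ as a sum of $2^j$ classes with $\bD\le r_0$. Adding their representatives in $\cS$ gives
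\[
\|z\|_N^{\rm per}\le\Big(\sqrt{\bD(z)}+4a\,2^{j/2}\Big)^2.
\]
The right-hand side exceeds $\bD(z)$ by $\lesssim\sqrt{N\log N}$.
\end{proof}

\begin{proposition}[The limiting norm]\label{prop:limit}
There is a norm $\|\cdot\|$ such that, on $\Omega_{N,t}$ and for all vertices $x,y$,
\[
\big|\sd(x,y)-\|x-y\|^{\rm per}\big|\lesssim\sqrt{N(t+\log N)}.
\]
\end{proposition}

\begin{proof}
Let $N\le N'\le2N$. Couple the two fields so that they agree in the ball $B(0,N/3)$. Each of $\Omega_{N,3}$ and $\Omega_{N',3}$ has probability greater than $\frac12$, so we can fix an outcome in which both occur.

Put $r_1=N/(C_1\ell^{C_1})$ with $C_1$ large, and let $z\in\Z^d$ with $|z|\le r_1$. The vertices $x=x(0)$ and $y=x(z)$ are the same in both graphs. By \eqref{eq:length}, the set $U$ of Corollary \ref{cor:geo}(ii), formed in either graph, lies in $B(0,N/4)$. By (M4), that corollary applies in both directions. Together with Proposition \ref{prop:conc}, it gives
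\[
|\bD_N(z)-\bD_{N'}(z)|\lesssim\sqrt{N\log N}.
\]
For $|z|\le r_1$, the periodic versions of $\|z\|_N$ and $\|z\|_{N'}$ equal the norms themselves. By Proposition \ref{prop:scale}, these two numbers therefore differ by $\lesssim\sqrt{N\log N}$. Approximating vectors of length $r_1/2$ by lattice points, we obtain
\[
\big|\|v\|_N-\|v\|_{N'}\big|\lesssim|v|\sqrt{\frac{\log N}{N}}\qquad\text{for all }v\in\R^d.
\]
These errors are summable over dyadic scales. Hence $\|\cdot\|_N$ converges to a seminorm $\|\cdot\|$, and
\begin{equation}\label{eq:normrate}
\big|\|v\|_N-\|v\|\big|\lesssim|v|\sqrt{\frac{\log N}{N}}.
\end{equation}

The lower bound $\|v\|_N\gtrsim|v|$ loses only a power of $\log N$. Therefore \eqref{eq:normrate}, for one sufficiently large $N$, shows that $\|\cdot\|$ is a norm.

For both norms, the minimum defining $\|v\|^{\rm per}$ is attained at a vector of length $\lesssim N$. So the two periodic distances differ by $\lesssim\sqrt{N\log N}$. Finally, replace $x$ and $y$ by nearest lattice points, at a cost $\lesssim1$, and apply Propositions \ref{prop:conc} and \ref{prop:scale}.
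\end{proof}

\section{Proof of the Gromov--Hausdorff convergence}\label{sec:GH}

\begin{proof}[Proof of Theorem \ref{thm:general}]
We work on $\Omega_{N,t}$. By \eqref{eq:compare} and \eqref{eq:sizes}, $|\cW_N-W_\sd|\lesssim\sqrt{N\log N}$. By Proposition \ref{prop:limit} and Minkowski's inequality, $W_\sd$ differs by $\lesssim\sqrt{N(t+\log N)}$ from the Kantorovich metric over $\|\cdot\|^{\rm per}$. The map $u\mapsto x(u)$ moves points by at most $\ell$. Dividing by $N$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $P_N$ is surjective, the Gromov--Hausdorff distance is at most $\Err_N$. Almost sure convergence follows from the Borel--Cantelli lemma. Theorem \ref{thm:general} with $t=(q+1)\log N$ then reduces the proof to showing that each model is local, with $\bP[\Omega_N^c]$ decaying faster than any power of $N$. Put $r=\lceil(\log N)^2\rceil$.

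\emph{Model} (A). Let $\xi_z$ consist of $\pi(z)$ and the conductances of the $d$ edges that leave $z$ in a positive direction. Take $\beta=0$, and let $\Omega_N$ be the whole space. The slowness is bounded below, and \eqref{eq:edge1} gives the other half of (M3). The remaining conditions are clear.

\emph{Model} (B). We use the following standard property of supercritical percolation \cite{Pis96,PP96}; see also \cite[Section 7.4]{Gri99}. With probability at least $1-Ce^{-r/C}$, the open subgraph of a given box of side $10r$ has a component that meets all its faces, and it has no other component of diameter at least $r$.

Let $\Omega_N$ be the event that this holds for every such box in $\Z_N^d$. The large components of two boxes that differ by a unit shift intersect. Hence the clusters of diameter at least $r$ form a single cluster, which is the largest one. It meets every box, and vertices in the large component of a box are joined by a path of length $\lesssim1$. With $\ell$ a large multiple of $(\log N)^2$, this gives (M2) and, by \eqref{eq:edge1} and $\tau\ge(2d)^{-1/2}$, also (M3). A point is a vertex if and only if an open path joins it to distance $\ell/2$. This gives (M4).

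\emph{Models} (C) \emph{and} (D). Let $\xi_z$ be the Poisson configuration in $z+[0,1)^d$, translated to the origin. Call a point \emph{crowded} if there is another point within distance $h=r^{-4}$ of it. Let $\Omega_N$ be the event that
\begin{enumerate}[(a)]
\item every ball of radius $r$ contains a point, and every unit lattice cube contains at most $r$ points;
\item no two points are closer than $e^{-r}$;
\item every ball of radius $r^3$ contains fewer than $r$ crowded points.
\end{enumerate}
The probability that (a) or (b) fails is at most $CN^de^{-r/C}$.

Suppose that (c) fails. The nearest-neighbour graph has degrees bounded in terms of $d$. So some ball of radius $3r^3$ around a lattice point contains $j\ge r/C$ disjoint pairs of points at distance at most $h$. For a given ball, the Mecke formula bounds the probability of this by $(Cr^{3d}h^d)^j$. Altogether, $\bP[\Omega_N^c]\le CN^de^{-r/C}$.

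On $\Omega_N$, the cell of $x$ lies in $B(x,r)$ and is determined by the points in $B(x,2r)$. Taking for $\ell$ a large multiple of $(\log N)^2$, we obtain (M1), (M2) and (M4). All degrees are $\lesssim1$. In model (C) we thus have $\tau\gtrsim1$. The cells that meet a given ball form a connected subgraph, so \eqref{eq:edge1} yields (M3).

It remains to prove (M3) in model (D), where the weights can degenerate. If $x$ is not crowded, its cell contains $B(x,h/2)$ and $c(x,y)\le Cr^{d-1}/h$. So $\tau(e)\gtrsim1$ whenever neither endpoint of $e$ is crowded. A self-avoiding path with $2r$ edges lies in a ball of radius $r^3$, and by (c) it contains such an edge. This proves the second half of (M3). The first half follows from the next two claims, by chaining along a segment.

\emph{Claim 1: every vertex $x$ is within Euclidean distance $2r^2$ and $\sd$-distance $\lesssim1$ of a vertex that is not crowded.} Let $A\ni x$ be a connected set of crowded vertices. By (c), $\#A<r$. Let $V$ be the union of the cells of $A$. The divergence theorem gives $|V|\le\operatorname{diam}(V)\,\Haus^{d-1}(\partial V)$. Since $\partial V$ consists of $\lesssim1$ faces, there are $u\in A$ and $v\notin A$ with
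\[
\Haus^{d-1}(F_{uv})\gtrsim|V|\ge\pi(u).
\]
Thus $c(u,v)\gtrsim\pi(u)$. By (a) and (b), $|\log\pi|\lesssim1$, so \eqref{eq:edge2} gives $\sd(u,v)\lesssim1$. If $x$ is crowded, start from $A=\{x\}$ and add such vertices $v$ one at a time. After at most $r$ steps we reach a vertex that is not crowded.

\emph{Claim 2: if $x,y$ are not crowded and $|x-y|\le r^3$, then $\sd(x,y)\lesssim1$.} Let $B=B(x,2r^3)$, and let $Y$ be the set of vertices whose cells meet $B$. Then $\#Y\lesssim1$. For $\eta>0$, let $A\subseteq Y$ consist of the vertices that can be reached from $x$ within $Y$ by crossing only faces of area at least $\eta$. Let $V$ be the union of their cells.

If $y\notin A$, both $B\cap V$ and $B\setminus V$ contain a ball of radius $h/2$. The relative isoperimetric inequality in $B$ then gives
\[
1\lesssim\Haus^{d-1}(B\cap\partial V)\le\eta\,(\#Y)^2.
\]
So $y\in A$ for some $\eta\gtrsim1$. The corresponding path has $\lesssim1$ edges, each with $c\gtrsim1$, and \eqref{eq:edge1} proves the claim.
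\end{proof}

\section{Analysis of the effective mobility}\label{sec:mobility}

The strict inequality in Theorem \ref{thm:mobility} comes from a first variation of the density, as in the periodic argument of \cite[Section 4]{GKMP20}.

\begin{proof}[Proof of Theorem \ref{thm:mobility}]
\emph{Step 1: the norm is Euclidean.} Let $O$ be an orthogonal map and $v$ a unit vector. Couple two Poisson processes on $\bT_N$ so that, in $B(0,N/3)$, the second is the image of the first under $O$. Fix an outcome in which both belong to $\Omega_{N,3}$.

Take $r_1$ as in the proof of Proposition \ref{prop:limit}, and let $x=x(0)$ and $y=x(r_1v)$. The map $O$ identifies the two weighted graphs near $B(0,N/4)$. Corollary \ref{cor:geo}(ii) therefore gives $|\sd(x,y)-\sd'(Ox,Oy)|\lesssim\sqrt{N\log N}$. By Proposition \ref{prop:limit},
\[
r_1\big|\|v\|-\|Ov\|\big|\lesssim\sqrt{N\log N}.
\]
Letting $N\to\infty$, we conclude that $\|\cdot\|=\sqrt{c^\star}\,|\cdot|$ for some $c^\star>0$. In the rest of the proof we consider model (D).

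\emph{Step 2: an upper bound for $c^\star$.} Put
\[
I(x)=\frac12\sum_{y\sim x}c(x,y)(y_1-x_1)^2,\qquad\rho=1+\varepsilon\operatorname{sign}(I-\pi),\qquad 0\le\varepsilon\le\tfrac12,
\]
and
\[
R_\varepsilon(x)=\pi(x)\rho(x)+\frac12\sum_{y\sim x}\frac{c(x,y)(y_1-x_1)^2}{\theta(\rho(x),\rho(y))}.
\]
For the Poisson--Voronoi mesh of $\R^d$, let $\langle R\rangle$ denote the expected sum of $R(x)$ over the vertices in $[0,1)^d$. We claim that
\begin{equation}\label{eq:cbound}
2\sqrt{c^\star}\le\langle R_\varepsilon\rangle.
\end{equation}

Work on $\Omega_{N,\log N}$, whose probability tends to one, and take $T=\sqrt N$. Let $f$ be the smooth minimum of the functions $g_z$, over the vertices $z$ whose cells meet the hyperplane $\{u_1=0\}$. By Lemma \ref{lem:soft} and \eqref{eq:g}, $[f]\le1+o(1)$. By Proposition \ref{prop:limit}, $f=o(N)$ at these vertices, while $f\ge\sqrt{c^\star}N/2-o(N)$ at the vertices whose cells meet $\{u_1=N/2\}$.

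Consider the vector field on $\bT_N$ that equals $e_1$ for $0<u_1<N/2$ and $-e_1$ elsewhere. Let $J(x,y)$ be its flux through $F_{xy}$. The divergence of this field is twice the surface measure on the first hyperplane minus twice that on the second. Hence
\[
\sum_eJ\nabla f\ge(\sqrt{c^\star}-o(1))N^d.
\]
As $F_{xy}$ is orthogonal to $y-x$, we also have $J(x,y)^2\le c(x,y)^2(y_1-x_1)^2$. Thus $2\Phi(J)\le\sum_xR_\varepsilon(x)$, and Lemma \ref{lem:flow} yields
\[
(2\sqrt{c^\star}-o(1))N^d\le\sum_xR_\varepsilon(x).
\]
On $\Omega_N$, the value $R_\varepsilon(x)$ is determined by the points within distance $4r$ of $x$, by the same rule as in $\R^d$. By stationarity, $\bE[\one_{\Omega_N}\sum_xR_\varepsilon(x)]\le N^d\langle R_\varepsilon\rangle$. This proves \eqref{eq:cbound}.

\emph{Step 3: conclusion.} Decomposing a cell into pyramids gives $\frac12\sum_yc(x,y)|y-x|^2=d\,\pi(x)$. By rotation invariance, $\langle I\rangle=\langle\pi\rangle=1$. So \eqref{eq:cbound} with $\varepsilon=0$ shows that $c^\star\le1$.

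Let $d=1$. A symmetric admissible mean is at most the arithmetic mean. Hence every $1$-Lipschitz function on $\bT_N$ satisfies
\[
\Gamma(f,\rho)\le\sum_{\{x,y\}\in E}|x-y|\,\frac{\rho(x)+\rho(y)}2=\sM(\rho)
\]
for all densities $\rho$. It follows that $\sd(x,y)\ge|x-y|$, and so $c^\star=1$.

Now let $d\ge2$, and let $\theta$ be differentiable at $(1,1)$. Both partial derivatives equal $\frac12$. Dominated convergence and stationarity give
\[
\langle R_\varepsilon\rangle=2-\varepsilon\,\langle|I-\pi|\rangle+o(\varepsilon).
\]
It remains to show that $I\ne\pi$ with positive probability. Take a simplex with a facet $F_0$ normal to $e_1$, and an interior point $x$. Place further points at the reflections of $x$ in the facets, so that the simplex is the cell of $x$. With $n_F$ the unit normal of a facet $F$,
\[
I(x)=\sum_F\Haus^{d-1}(F)\operatorname{dist}(x,\operatorname{aff}F)\,(n_F\cdot e_1)^2.
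\]
As $x$ approaches the vertex opposite to $F_0$, this tends to $d\,\pi(x)>\pi(x)$. The strict inequality $I(x)>\pi(x)$ persists under small perturbations of these points, provided that a large ball contains no other point. This event has positive probability, so $c^\star<1$.
\end{proof}

Finally, we show that the exponent in Theorem \ref{thm:main} cannot be improved in dimension one. We use the coupling method of Chatterjee \cite{Cha19}.

\begin{proposition}[Optimality of the exponent]\label{prop:sharp}
Consider model \textup{(A)} with $d=1$ and $\pi=1$. Suppose that $\log c(e)$ has a compactly supported density whose square root is smooth. Then there is $\eta>0$ such that $\bP[\Err_N\ge\eta N^{-1/2}]\ge\frac38$ for all large $N$.
\end{proposition}

\begin{proof}
The squared Hellinger distance between the laws of $c(e)$ and $e^hc(e)$ is $O(h^2)$. Take $h=h_0N^{-1/2}$ with $h_0$ small. Then the laws of the vectors $c$ and $e^hc$ are within total variation distance $\frac14$. So two copies $c,c'$ of the model can be coupled in such a way that $c'=e^hc$ with probability at least $\frac34$. On this event, $\cW_N'=e^{-h/2}\cW_N$.

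Let $w=\bW_{\|\cdot\|}(\delta_0,\delta_{1/2})>0$. If both errors are smaller than $\eta N^{-1/2}$ on this event, then
\[
(1-e^{-h/2})(w-\eta N^{-1/2})\le2\eta N^{-1/2}.
\]
This is false for $\eta=h_0w/8$ and large $N$. So at least one of the two errors is at least $\eta N^{-1/2}$, with probability at least $\frac34$. Since they have the same law, the claim follows.
\end{proof}

\end{document}
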